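\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Linearity Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}

\title[Linearity of totally invariant subvarieties]
{An elementary proof that totally invariant subvarieties of $\mathbf P^n$ are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an irreducible subvariety of $\mathbf P^n_{\mathbb C}$ is linear if it is totally invariant under an endomorphism of degree at least two.
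The linear equations of the subvariety are read off from a single Koszul cycle.
\end{abstract}

\maketitle

\noindent\textbf{Disclosure.}
This note was written by an AI system and has not been refereed.
The theorem first appeared in \cite{LM26}; the contribution here is a simpler proof.

\section{Introduction}
\label{sec:introduction}

The ground field is $\mathbb C$.
An endomorphism $f=[f_0:\cdots:f_n]$ of $\mathbf P^n$ of degree at least two is given by forms of one degree $q\geq2$ with no common zero in $\mathbf P^n$; it is finite and surjective.
We call a closed subset \emph{totally invariant} when it equals its set-theoretic preimage.
The linearity conjecture predicted that the irreducible ones are linear subspaces.

For plane curves this was shown by Forn\ae ss--Sibony and Cerveau--Lins Neto \cite{FS94,CLN00}, and for smooth hypersurfaces by Cerveau--Lins Neto and Beauville \cite{CLN00,Bea01}.
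Among singular hypersurfaces, H\"oring completed the case of $\mathbf P^3$ \cite{Hor17}, Mabed treated isolated singularities \cite{Mab23}, and Broustet--H\"oring treated normal hypersurfaces and the case of $\mathbf P^4$ \cite{BH26}.
A fuller history is given in \cite[Section~1]{LM26}.

In October 2026, Luo--Meng presented the first complete proof, which they attribute to GPT~5.6~Pro \cite{LM26}.
They show that a Jacobian minor generates the socle at each point of a fiber, derive a linear relation from Grothendieck residues, and lift it to a twisted canonical form on the singular subvariety by Serre vanishing and Grothendieck duality.
A B\'ezout count then gives a contradiction.

In November 2026, Matsuzawa--Yoshikawa gave a second proof and also classified the reducible totally invariant sets \cite{MY26}.
Their proof of linearity uses a splitting theorem for relative Du Bois complexes, the resulting Bott vanishing, and an analysis of the nonnormal locus.

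Here we reprove the irreducible statement, in every dimension and codimension, by working only with polynomials.

\begin{maintheorem}\phantomsection\label{thm:main}
If $f$ is an endomorphism of $\mathbf P^n$ with $\deg f>1$, then every irreducible Zariski closed set $V\subseteq\mathbf P^n$ satisfying $f^{-1}(V)=V$ is a linear subspace.
\end{maintheorem}

We use the classical fact that the Jacobian generates the socle of a zero-dimensional complete intersection, the textbook properties of regular sequences \cite[Chapters~17--18]{Eis95}, and B\'ezout's theorem.
All three are also used in \cite{LM26}.
The residues, sheaf cohomology and duality of that paper are replaced by computing one $\Tor$ module in two ways.

\begin{remark}
Every step is algebraic, so $\mathbb C$ may be replaced throughout by any algebraically closed field of characteristic zero.
\end{remark}

Points and $\mathbf P^n$ itself are linear, so we assume $0<\dim V<n$ from now on.

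\begin{setup}\label{setup}
Fix the notation below.
\begin{itemize}
\item $R=\mathbb C[x_0,\ldots,x_n]$, and $F=(f_0,\ldots,f_n):\mathbb C^{n+1}\to\mathbb C^{n+1}$.
\item $X\subseteq\mathbb C^{n+1}$ is the cone over $V$, and $I\subseteq R$ is its prime ideal. Thus $F^{-1}(X)=X$.
\item $r=\dim V$, $c=n-r$, $d=\deg V$.
\item $m$ is an integer such that $I$ is generated in degrees at most $m$, and $e=c(m-1)$.
\end{itemize}
The integers $d$ and $e$ do not depend on $f$.

Take general forms $h_1,\ldots,h_c\in I$ of degree $m$ and put $\mathfrak h=(h_1,\ldots,h_c)$.
The degree-$m$ part of $I$ generates $I$ away from the origin.
Hence the $h_i$ are a regular sequence, and they generate $I$ near some smooth point of $X$.
So there is a form $u$ with
\begin{equation}\label{eq:u}
 u\notin I,\qquad uI\subseteq\mathfrak h.
\end{equation}

The set $D=V\cap\{u=0\}$ has dimension less than $r$, so we may pick a smooth point $y$ of $V$ outside $D\cup f(D)$.
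By \eqref{eq:u}, the $h_i$ generate the ideal of $V$ near $y$, so their differentials at $y$ are independent.
After a linear change of coordinates, the same in source and target, $y=[1:0:\cdots:0]$ and
\begin{equation}\label{eq:h}
 h_i\equiv x_0^{m-1}x_i\pmod{(x_1,\ldots,x_n)^2},\qquad 1\leq i\leq c.
\end{equation}

Finally, put $J=(f_1,\ldots,f_n)$.
Its zero set is the finite set $f^{-1}(y)\subseteq V\setminus D$, so $J$ is a complete intersection and has no embedded primes.
A form with no zero on $f^{-1}(y)$ is therefore a nonzerodivisor modulo $J$.
In particular,
\begin{equation}\label{eq:nzd}
 f_0,\quad u,\quad u\circ F\quad\text{are nonzerodivisors on }R/J.
\end{equation}
\end{setup}

For $w\in\mathbb C^{n+1}$, let $\iota_w$ denote contraction with $w$: if $\beta$ is an alternating multilinear form on $\mathbb C^{n+1}$, then $\iota_w\beta=\beta(w,\cdot,\ldots,\cdot)$.

\begin{proof}[Proof of the {\hyperref[thm:main]{Linearity Theorem}}]
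Passing to an iterate of $f$ before choosing $y$, we may assume $q>de$.
Lemma~\ref{lem:cycle} provides alternating $c$-forms $\alpha(v)$ on $\mathbb C^{n+1}$, with coefficients homogeneous of degree $e$ in $v$, such that $\alpha(v_0)\neq0$ for some $v_0\in X$ and
\[
 \iota_{F(v)}\alpha(v)=0\qquad\text{for all }v\in X.
\]

Fix a general $w\in X$.
If $[v]\in f^{-1}([w])$, then $v\in X$ and $F(v)$ is a nonzero multiple of $w$, so $\iota_w\alpha(v)=0$.
Thus the coefficients of $\iota_w\alpha$ are homogeneous polynomials of degree $e$ that vanish on $f^{-1}([w])$.
By Lemma~\ref{lem:bezout} they vanish on $X$, and in particular at $v_0$.

The vector space
\[
 L=\{w\in\mathbb C^{n+1}:\iota_w\alpha(v_0)=0\}
\]
therefore contains a dense subset of $X$, and hence contains $X$.
Since $\alpha(v_0)$ induces a nonzero alternating $c$-form on $\mathbb C^{n+1}/L$, the codimension of $L$ is at least $c$.
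But $X$ has codimension $c$, so $X=L$.
\end{proof}

\medskip
\noindent\textbf{Acknowledgement of sources.}
Two ideas are taken from \cite{LM26}.
One is to apply the Scheja--Storch theorem and the chain rule to a Jacobian minor of degree $c(q-1)$ on a fiber.
The other is the B\'ezout count for a high iterate, repeated here as Lemma~\ref{lem:bezout}.
Lemma~\ref{lem:radical} is a known part of the Jacobian formula for radicals \cite{EHV92}, and its proof follows the opening step of \cite[Lemma~2.1]{LM26}.
The symmetry of $\Tor$ and the description of Koszul cycles by alternating forms are standard tools in the study of syzygies; see \cite{Gre84}.
What we believe to be new is the passage from the minor to a Koszul cycle of bounded degree, and from that cycle to the linear equations of $V$.
No result of \cite{LM26} or \cite{MY26} is assumed.

\section{A Jacobian minor}
\label{sec:jacobian}

We recall the theorem of Scheja--Storch \cite{SS75}; see also \cite[Theorems~7.1 and~A.5]{EU19}.
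Let $K$ be a field of characteristic zero, and suppose that $K[[z_1,\ldots,z_k]]/(H_1,\ldots,H_k)$ is nonzero and finite-dimensional over $K$.
Then the class of $\det(\partial H_i/\partial z_j)$ in this ring is nonzero and is annihilated by the maximal ideal.

The first lemma carries the annihilation statement over to positive dimension.
We need it only in Lemma~\ref{lem:minor}.

\begin{lemma}\label{lem:radical}
Let $\mathfrak b\subseteq R$ be generated by a regular sequence of forms $H_1,\ldots,H_c$.
Then every $c\times c$ minor $\Delta$ of $(\partial H_i/\partial x_j)$ satisfies $\Delta\sqrt{\mathfrak b}\subseteq\mathfrak b$.
\end{lemma}

\begin{proof}
A linear change of variables preserves the span of the minors.
Using general coordinates, we may therefore assume that any $n+1-c$ of the variables give a Noether normalization of $R/\mathfrak b$.
Let $z=(z_1,\ldots,z_c)$ be the variables indexing the columns of $\Delta$, let $s$ be the remaining ones, and let $K$ be an algebraic closure of $\mathbb C(s)$.

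The graded ring $R/\mathfrak b$ is Cohen--Macaulay, hence free over $\mathbb C[s]$.
So it embeds in the finite-dimensional $K$-algebra $K[z]/(H_1,\ldots,H_c)$.
By Scheja--Storch, $\Delta$ annihilates the maximal ideal of each local factor of this algebra.
Hence it annihilates every nilpotent element.
\end{proof}

The second lemma is where total invariance does its work.
It produces the homology class used in Section~\ref{sec:cycle}.

\begin{lemma}\label{lem:minor}
In Setup~\ref{setup}, some form $\Theta$ of degree $c(q-1)$ satisfies
\[
 \Theta\notin J,\qquad I\Theta\subseteq J.
\]
\end{lemma}

\begin{proof}
By Scheja--Storch at the origin, the Jacobian determinant of $F$ is not in $(f_0,\ldots,f_n)$, and so it is not in $J$.
Laplace expansion along the rows of $f_1,\ldots,f_c$ shows that some $c\times c$ minor $\Theta$ of
\[
 (\partial f_i/\partial x_j)_{1\leq i\leq c,\ 0\leq j\leq n}
\]
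is not in $J$.
Its degree is $c(q-1)$.

Put $H_i=h_i\circ F$ and $\mathfrak b=(H_1,\ldots,H_c)$.
As $F$ is finite, $\mathfrak b$ has codimension $c$, so the $H_i$ are a regular sequence.
By \eqref{eq:h}, we have $H_i\equiv f_0^{m-1}f_i$ modulo $J^2$.
Hence $\mathfrak b\subseteq J$ and
\[
 \frac{\partial H_i}{\partial x_j}\equiv f_0^{m-1}\frac{\partial f_i}{\partial x_j}\pmod J.
\]
Thus the minor $\Delta$ of $(\partial H_i/\partial x_j)$ with the same columns as $\Theta$ is congruent to $f_0^e\Theta$ modulo $J$.

Let $P\in I$, and let $v\in\mathbb C^{n+1}$ be a zero of $\mathfrak b$.
By \eqref{eq:u}, either $u(F(v))=0$ or $F(v)\in X$.
In the second case $v\in X$ by total invariance, so $P(v)=0$.
The Nullstellensatz gives $(u\circ F)P\in\sqrt{\mathfrak b}$, and Lemma~\ref{lem:radical} gives $(u\circ F)P\Delta\in\mathfrak b\subseteq J$.
Therefore
\[
 (u\circ F)\,f_0^e\,P\Theta\in J.
\]
By \eqref{eq:nzd}, we conclude that $P\Theta\in J$.
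\end{proof}

\section{A Koszul cycle of bounded degree}
\label{sec:cycle}

We now exchange $\Theta$, whose degree grows with $q$, for a relation among the $f_i$ whose coefficients have the fixed degree $e$.
Let $E\subseteq(\mathbb C^{n+1})^*$ be spanned by the coordinate functionals $\xi_1,\ldots,\xi_n$, where $\xi_i(w)=w_i$.
An element $\alpha\in R\otimes\bigwedge^cE$ assigns to each $v\in\mathbb C^{n+1}$ an alternating $c$-form $\alpha(v)$ on $\mathbb C^{n+1}$.

\begin{lemma}\label{lem:cycle}
In Setup~\ref{setup}, some $\alpha\in R_e\otimes\bigwedge^cE$ satisfies
\[
 \alpha|_X\not\equiv0,\qquad \iota_{F(v)}\alpha(v)=0\quad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
Both $\mathfrak h$ and $J$ are generated by regular sequences, so $R/\mathfrak h$ and $R/J$ are resolved by Koszul complexes.
Computing $\Tor_c^R(R/\mathfrak h,R/J)$ from each resolution in turn gives an isomorphism of graded $R$-modules
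\begin{equation}\label{eq:tor}
 \frac{J:\mathfrak h}{J}(-cm)\simeq H_c(C_\bullet),
 \qquad C_j=(R/\mathfrak h)(-jq)\otimes\textstyle\bigwedge^jE.
\end{equation}
The differential of $C_\bullet$ is contraction with $F$, which sends $\xi_i$ to $f_i$.

Since $\mathfrak h\subseteq I$, the form $\Theta$ of Lemma~\ref{lem:minor} defines a nonzero class $\theta$ on the left of \eqref{eq:tor}, of degree
\[
 c(q-1)+cm=cq+e.
\]
On the right, $\theta$ is therefore represented by the image in $C_c$ of some $\alpha\in R_e\otimes\bigwedge^cE$.
This image is a cycle, so the coefficients of $\iota_F\alpha$ lie in $\mathfrak h$ and vanish on $X$.

If all coefficients of $\alpha$ were in $I$, then $u\alpha$ would be zero in $C_c$ by \eqref{eq:u}, giving $u\theta=0$.
This is impossible, because $u$ is a nonzerodivisor on $R/J$ by \eqref{eq:nzd}.
\end{proof}

\begin{remark}
For a hypersurface $V=\{h=0\}$, the construction is explicit.
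Write $h\Theta=a_1f_1+\cdots+a_nf_n$ with $\deg a_i=d-1$, and take $\alpha=\sum a_i\xi_i$.
If $h$ divided every $a_i$, then $\Theta$ would lie in $J$.
\end{remark}

\section{Polynomials vanishing on a fiber}
\label{sec:bezout}

It remains to see that a general fiber cannot be distinguished from $V$ by polynomials of small degree.

\begin{lemma}\label{lem:bezout}
In Setup~\ref{setup}, let $p$ be a general point of $V$.
If a form $Q$ vanishes on $f^{-1}(p)$ and $d\cdot\deg Q<q$, then $Q\in I$.
\end{lemma}

\begin{proof}
The finite map $f|_V:V\to V$ pulls $\mathcal O_V(1)$ back to $\mathcal O_V(q)$, so its degree is $q^r$.
In characteristic zero, its general fiber $f^{-1}(p)$ thus has $q^r$ distinct points.

Suppose $Q\notin I$, so that $Z=V\cap\{Q=0\}$ has dimension $r-1$.
The pullbacks of the hyperplanes through $p$ form a linear system of degree $q$ whose base locus is the finite set $f^{-1}(p)$.
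Hence $r-1$ general members cut $Z$ down to a finite set, which contains $f^{-1}(p)$.
B\'ezout's theorem bounds the size of this set by $d\cdot\deg Q\cdot q^{r-1}$.
So $q\leq d\cdot\deg Q$, against the hypothesis.
\end{proof}

\begin{thebibliography}{EHV92}

\bibitem[Bea01]{Bea01}
A.~Beauville, \emph{Endomorphisms of hypersurfaces and other manifolds}, Internat. Math. Res. Notices (2001), no.~1, 53--58.

\bibitem[BH26]{BH26}
A.~Broustet and A.~H\"oring, \emph{Singularities of totally invariant hypersurfaces of endomorphisms}, arXiv:2609.08633 (2026).

\bibitem[CLN00]{CLN00}
D.~Cerveau and A.~Lins Neto, \emph{Hypersurfaces exceptionnelles des endomorphismes de $\mathbb{CP}(n)$}, Bol. Soc. Brasil. Mat. \textbf{31} (2000), 155--161.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[EHV92]{EHV92}
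D.~Eisenbud, C.~Huneke, and W.~Vasconcelos, \emph{Direct methods for primary decomposition}, Invent. Math. \textbf{110} (1992), 207--235.

\bibitem[EU19]{EU19}
D.~Eisenbud and B.~Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. \textbf{756} (2019), 183--226.

\bibitem[FS94]{FS94}
J.~E. Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension.~I}, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem[Gre84]{Gre84}
M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[H\"or17]{Hor17}
A.~H\"oring, \emph{Totally invariant divisors of endomorphisms of projective spaces}, Manuscripta Math. \textbf{153} (2017), 173--182.

\bibitem[LM26]{LM26}
Y.~Luo and S.~Meng, \emph{Totally invariant subvarieties of $\mathbf P^n$}, arXiv:2610.10103 (2026).

\bibitem[Mab23]{Mab23}
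Y.~Mabed, \emph{Totally invariant divisors of non trivial endomorphisms of the projective space}, Geom. Dedicata \textbf{217} (2023).

\bibitem[MY26]{MY26}
Y.~Matsuzawa and S.~Yoshikawa, \emph{Totally invariant subsets of endomorphisms of projective space}, arXiv:2611.36041 (2026).

\bibitem[SS75]{SS75}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\end{thebibliography}

\end{document}
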